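\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\ctw}{\mathbf{ctw}}

\begin{document}

\title{A short proof that the cutwidth of a semi-complete digraph\\ can be computed in subexponential parameterized time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fomin and Pilipczuk~\cite{FP13} proved that one can decide in time $2^{O(\sqrt{k\log k})}\cdot n^{O(1)}$ whether an $n$-vertex semi-complete digraph has cutwidth at most $k$. We give a short, self-contained proof of this theorem, with the better running time $2^{O(\sqrt{k})}\cdot n^{O(1)}$. A single exchange argument shows that in an ordering with the fewest backward arcs, every $k$-cut has at most $2k$ inversions. Hence every semi-complete digraph, whatever its cutwidth, has at most $2^{O(\sqrt{k})}\cdot n$ such cuts, and a plain breadth-first search through them solves the problem. The bound on the number of cuts answers a question from~\cite{FP13}. It also gives a $2^{O(k^{1/3})}\cdot n^{O(1)}$ algorithm for \textsc{Optimal Linear Arrangement} on the same class.
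\end{abstract}

\section{Introduction}\label{sec:intro}

A simple digraph is \emph{semi-complete} when any two of its vertices are joined by an arc in one or both directions; if no two are joined in both directions, it is a \emph{tournament}. A digraph has \emph{cutwidth} at most $k$ when its vertices can be ordered so that each prefix is entered by at most $k$ arcs. Chudnovsky, Fradkin, and Seymour~\cite{CFS12} introduced this measure in their study of immersions, and it underlies the theorem of Chudnovsky and Seymour that immersion well-quasi-orders tournaments~\cite{CS11}.

On the algorithmic side, Pilipczuk~\cite{Pil13} showed how to test in time $2^{O(k)}\cdot n^2$ whether a semi-complete digraph has cutwidth at most $k$. Fomin and Pilipczuk~\cite[Theorem~14]{FP13} then obtained the subexponential running time $2^{O(\sqrt{k\log k})}\cdot n^{O(1)}$, in which the polynomial factor can be taken to be $n^2$ (see the account in~\cite{BPP18}). For tournaments, Fradkin observed that sorting by degrees gives an optimal ordering (see again~\cite{BPP18}). For semi-complete digraphs, Barbero, Paul, and Pilipczuk~\cite{BPP18} proved that the problem is NP-hard, and that running time $2^{o(\sqrt{k})}\cdot n^{O(1)}$ would contradict the Exponential Time Hypothesis. We know of no earlier proof of the subexponential bound by a route other than that of~\cite{FP13}.

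That route goes through \emph{$k$-cuts}, which are partitions $(X,Y)$ of the vertex set with at most $k$ arcs from $Y$ to $X$. One fixes an ordering of width at most $k$ and counts the \emph{inversions} of a $k$-cut, that is, the pairs in which a vertex of $Y$ precedes a vertex of $X$. First, at most $2k$ inversions span any one gap of the ordering. Next, a harmonic sum turns this into $O(k\log k)$ inversions in total. Cuts with so few inversions are encoded by integer partitions, which are counted by the Hardy--Ramanujan estimate. The resulting bound applies to positive instances only. The algorithm therefore lists the $k$-cuts with polynomial delay, using maximum flows, and gives up if there are too many; otherwise it runs a dynamic program on the list.

\paragraph{Our results and techniques.}
We prove the theorem of Fomin and Pilipczuk with running time $2^{O(\sqrt{k})}\cdot n^{O(1)}$. The idea is to count inversions in a different ordering: a \emph{median order}, which minimizes the number of backward arcs. Moving all of $X$ in front of $Y$ flips exactly the inversions, and it cannot improve a median order. So at least half of the inversions are arcs from $Y$ to $X$, and a $k$-cut has at most $2k$ inversions.

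This observation replaces both the estimate for a single gap and the harmonic sum~\cite[Lemmata~8 and~9]{FP13}, and the logarithm disappears with them. It assumes nothing about cutwidth, so \emph{every} semi-complete digraph has at most $2^{O(\sqrt{k})}\cdot n$ $k$-cuts. Whether such a bound holds for semi-complete digraphs of cutwidth at most $k$ was left open in~\cite{FP13}. The algorithm becomes a breadth-first search, with no enumeration phase, no flows and no rule for giving up. The median order appears only in the analysis and is never computed. The proof uses no outside theorem: in place of the Hardy--Ramanujan estimate, a textbook calculation of a few lines is enough.

Several ingredients are borrowed. The strategy of bounding the number of small cuts comes from~\cite{FP13}, where it is traced to work on cluster editing~\cite{FKPPV}. The encoding of cuts by partitions is also from~\cite{FP13}, and the view of orderings as paths through cuts is from~\cite{FP13,Pil13}. Median orders are a classical tool; see Havet and Thomass\'e~\cite{HT00}. Their familiar \emph{feedback property} is obtained by moving a single vertex, and Feige~\cite{Fei09} uses such moves in his algorithm for \textsc{Feedback Arc Set}. We make the same move with a whole set. To our knowledge, its use for counting cuts is new.

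\paragraph{Organization of the paper.}
Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:cuts} counts the $k$-cuts, and Section~\ref{sec:alg} derives the algorithms. Section~\ref{sec:concl} discusses tightness. The whole proof of the main result, Theorem~\ref{thm:cutwidth}, runs from Lemma~\ref{lem:partitions} to that theorem.

\section{Preliminaries}\label{sec:prelim}

Digraphs have no loops and no parallel arcs, but they may have pairs of opposite arcs. Throughout, $T$ is a digraph with vertex set $V$, we put $n=|V|$, and $k$ is a nonnegative integer. For $A,B\subseteq V$, we write $E(A,B)$ for the set of arcs with tail in $A$ and head in $B$.

In an ordering $(v_1,\ldots,v_n)$ of $V$, an arc $(v_i,v_j)$ is \emph{forward} if $i<j$ and \emph{backward} if $i>j$. The \emph{length} of such a backward arc is $i-j$. The \emph{prefixes} of the ordering are the sets $\{v_1,\ldots,v_t\}$ for $0\leq t\leq n$.

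\begin{definition}
The \emph{width} of an ordering is the maximum of $|E(V\setminus X,X)|$ over its prefixes $X$. The \emph{cutwidth} $\ctw(T)$ is the minimum width over all orderings of $V$.
\end{definition}

\begin{definition}
A \emph{median order} of $T$ is an ordering of $V$ with the minimum number of backward arcs.
\end{definition}

The last notion is needed only for \textsc{Optimal Linear Arrangement}, the problem of finding an ordering of cost at most $k$.

\begin{definition}
The \emph{cost} of an ordering is the total length of its backward arcs.
\end{definition}

\section{$k$-cuts of semi-complete digraphs}\label{sec:cuts}

We first count the cuts that have few inversions in a fixed ordering. We then show that, for a median order, these include all the $k$-cuts.

\subsection{Definitions}

\begin{definition}
A \emph{cut} is a pair $(X,Y)$ with $X\subseteq V$ and $Y=V\setminus X$. It is a \emph{$k$-cut} of $T$ if $|E(Y,X)|\leq k$. An \emph{inversion} of $(X,Y)$ in an ordering of $V$ is a pair $(y,x)\in Y\times X$ such that $y$ precedes $x$.
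\end{definition}

\subsection{Cuts with few inversions and partition numbers}

Here a \emph{partition} is a finite, possibly empty, multiset $\lambda$ of positive integers, and $|\lambda|$ denotes its sum. Put $C=\pi\sqrt{2/3}$. The following estimate and its proof are classical; see for instance~\cite[Chapter~14]{Apo76}.

\begin{lemma}\label{lem:partitions}
For every integer $m\geq 0$, at most $\exp(C\sqrt{m})$ partitions have sum at most $m$.
\end{lemma}
\begin{proof}
This is clear for $m=0$, so let $m\geq 1$. For every $t>0$, the number in question is at most $\sum_\lambda e^{t(m-|\lambda|)}=e^{tm}\prod_{i\geq 1}(1-e^{-ti})^{-1}$. The logarithm of this expression is
\[
tm+\sum_{i,j\geq 1}\frac{e^{-tij}}{j}
\;=\;tm+\sum_{j\geq 1}\frac{1}{j(e^{tj}-1)}
\;\leq\; tm+\sum_{j\geq 1}\frac{1}{tj^2}
\;=\;tm+\frac{\pi^2}{6t}.
\]
For $t=\pi/\sqrt{6m}$, the right-hand side equals $C\sqrt{m}$.
\end{proof}

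The next lemma uses the encoding of~\cite[Lemma~5]{FP13}.

\begin{lemma}\label{lem:encoding}
Fix an ordering of $V$ and integers $a,m\geq 0$. At most $\exp(C\sqrt{m})$ cuts $(X,Y)$ with $|X|=a$ have at most $m$ inversions.
\end{lemma}
\begin{proof}
Let $p_1<\cdots<p_a$ be the positions of the vertices of $X$. The $i$-th of these vertices is preceded by exactly $p_i-i$ vertices of $Y$. Thus $0\leq p_1-1\leq\cdots\leq p_a-a$, and these numbers add up to the number of inversions. The nonzero ones form a partition with sum at most $m$. Since $a$ is fixed, this partition determines the whole sequence, and hence $X$. Now apply Lemma~\ref{lem:partitions}.
\end{proof}

\subsection{$k$-cuts and median orders}

We come to the key step.

\begin{lemma}\label{lem:median}
Let $\sigma$ be a median order of a semi-complete digraph $T$. Then every $k$-cut $(X,Y)$ of $T$ has at most $2k$ inversions in $\sigma$.
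\end{lemma}
\begin{proof}
Let $f$ be the number of inversions $(y,x)$ such that $(y,x)$ is an arc, and let $b$ be the number of those such that $(x,y)$ is an arc. We have $f\leq |E(Y,X)|\leq k$. As $T$ is semi-complete, there are at most $f+b$ inversions.

Reorder $V$ by listing first $X$ and then $Y$, each in the order given by $\sigma$. Two vertices change their relative order exactly when they form an inversion. So $f$ forward arcs become backward, $b$ backward arcs become forward, and no other arc is affected. Since $\sigma$ has the fewest backward arcs, $b\leq f$. Therefore $f+b\leq 2k$.
\end{proof}

Every digraph has a median order, so Lemma~\ref{lem:median} and Lemma~\ref{lem:encoding} with $m=2k$ give the following.

\begin{corollary}\label{cor:count}
For each $a$, a semi-complete digraph on $n$ vertices has at most $\exp(C\sqrt{2k})$ $k$-cuts $(X,Y)$ with $|X|=a$. In total it has at most $(n+1)\exp(C\sqrt{2k})$ $k$-cuts.
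\end{corollary}

\section{The algorithms}\label{sec:alg}

Let $D_k$ be the digraph whose vertices are the $k$-cuts of $T$, with an arc from $(X,Y)$ to every $k$-cut of the form $(X\cup\{v\},Y\setminus\{v\})$, where $v\in Y$. We begin with the main result.

\begin{theorem}\label{thm:cutwidth}
Given a semi-complete digraph $T$ on $n$ vertices and an integer $k\geq 0$, one can find an ordering of width at most $k$, or determine that $\ctw(T)>k$, in deterministic time $\exp(C\sqrt{2k})\cdot n^{O(1)}=2^{O(\sqrt{k})}\cdot n^{O(1)}$.
\end{theorem}
\begin{proof}
An ordering has width at most $k$ exactly when $(X,V\setminus X)$ is a $k$-cut for each of its prefixes~$X$. Such orderings therefore correspond to the paths in $D_k$ from $(\emptyset,V)$ to $(V,\emptyset)$: the ordering lists the vertices as they are moved along the path.

Run a breadth-first search in $D_k$ from $(\emptyset,V)$, without building $D_k$ in advance. To find the outneighbours of a cut $(X,Y)$, try each $v\in Y$ and count the arcs entering $X\cup\{v\}$. Keep the visited cuts, as $n$-bit strings, in a binary trie, so that a lookup or an insertion takes $O(n)$ time. If the search reaches $(V,\emptyset)$, output the ordering given by the path found; otherwise $\ctw(T)>k$. Each $k$-cut is processed at most once, in time $O(n^3)$, so Corollary~\ref{cor:count} gives the running time.
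\end{proof}

We remark that some bookkeeping gives time $2^{O(\sqrt{k})}\cdot n^2$, so the quadratic dependence on $n$ mentioned in the introduction is retained as well. Put $N=\exp(C\sqrt{2k})$. With each visited cut $(X,Y)$, store $|E(Y,X)|$ and, for each $v\in Y$, the amount $|E(Y,\{v\})|-|E(\{v\},X)|$ by which this value changes when $v$ is moved. Each candidate $v$ is then tested in constant time. By Corollary~\ref{cor:count}, at most $N$ candidates pass the test. For each of them, we access the trie and compute the new stored numbers from the old ones in $O(n)$ time, using the adjacency matrix. There are at most $(n+1)N$ cuts to process, so the total time is $O(N^2n^2)$.

Corollary~\ref{cor:count} also removes the factor $\sqrt{\log k}$ from the exponent for \textsc{Optimal Linear Arrangement}. The reduction below follows~\cite[Lemma~11 and Theorem~15]{FP13}.

\begin{theorem}\label{thm:ola}
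Given a semi-complete digraph $T$ on $n$ vertices and an integer $k\geq 0$, one can find an ordering of cost at most $k$, or determine that there is none, in time $2^{O(k^{1/3})}\cdot n^{O(1)}$.
\end{theorem}
\begin{proof}
We claim that an ordering of cost at most $k$ has width at most $w=\lfloor 2k^{2/3}\rfloor$. This is clear for $k=0$. Otherwise put $s=\lceil k^{1/3}\rceil$, and consider the arcs entering a prefix. For each $\ell$, at most $\ell$ of them have length $\ell$, so at most $\binom{s}{2}\leq k^{2/3}$ of them are shorter than $s$. At most $k/s\leq k^{2/3}$ of them have length $s$ or more. This proves the claim.

A backward arc of length $\ell$ enters exactly $\ell$ prefixes. Hence, if each arc of $D_w$ leaving a cut $(X,Y)$ is given weight $|E(Y,X)|$, then the weight of a path from $(\emptyset,V)$ to $(V,\emptyset)$ is the cost of the corresponding ordering. By the claim, every ordering of cost at most $k$ arises from such a path. Build the part of $D_w$ reachable from $(\emptyset,V)$ as in the proof of Theorem~\ref{thm:cutwidth}, and use Dijkstra's algorithm to look for a path to $(V,\emptyset)$ of weight at most $k$. This takes time $2^{O(\sqrt{w})}\cdot n^{O(1)}=2^{O(k^{1/3})}\cdot n^{O(1)}$.
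\end{proof}

\section{Conclusions}\label{sec:concl}

We have seen that semi-completeness alone forces a digraph to have few $k$-cuts, and that one exchange in a median order reveals this. The obvious search for an ordering of small width therefore runs in subexponential parameterized time on every input.

The factor $2$ in Lemma~\ref{lem:median} cannot be lowered. In the directed triangle $1\to2\to3\to1$ with median order $(1,2,3)$, the $1$-cut $(\{3\},\{1,2\})$ has two inversions. Corollary~\ref{cor:count} is tight up to the constant in the exponent. Indeed, in an acyclic tournament with its topological order, the inversions of $(X,Y)$ are exactly the arcs from $Y$ to $X$. For $k\leq a\leq n-k$, every partition with sum $k$ then encodes a $k$-cut with $|X|=a$ as in Lemma~\ref{lem:encoding}, and there are $2^{\Omega(\sqrt{k})}$ such partitions~\cite{HR18}.

The exponents in Theorems~\ref{thm:cutwidth} and~\ref{thm:ola} meet the conditional lower bounds of~\cite{BPP18}. We do not conclude that the running times are optimal, because those bounds assume the Exponential Time Hypothesis, and refutations of it have recently been reported (see the introduction of~\cite{VO26}). None of our proofs depends on the status of that hypothesis.

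\end{document}
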